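# The size of DPLL refutations of random k-CNF formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search tree built by the DPLL algorithm on a random $k$-CNF formula with $n$ variables and $\alpha n$ clauses. For a class of randomized branching rules we find the logarithm of its typical size up to a factor that tends to $1$ as $\alpha\to\infty$. For $k=3$ and the generalized unit clause rule the size is $2^{(0.2915\ldots+o(1))n/\alpha}$, as Cocco and Monasson predicted in 2001. We also show where the mean size stops describing the typical size. At every large fixed density it is exponentially too large, and for a fixed order of the variables it gives the wrong leading constant.

**Main notations**

| | |
|---|---|
| $F$, $\alpha=m/n$ | a formula with $m$ clauses on $n$ variables, and its density |
| $\mathcal N=2^k\binom nk$, $p=m/\mathcal N$ | the number of possible clauses, and the mean multiplicity of each |
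| $L=2n\big(\alpha\binom k2\big)^{-1/(k-2)}$, $\theta=L/n$ | the scale of the depth of the tree |
| $\gamma_T=(T/L)^{k-2}$ | the approximate density of 2-clauses after $T$ variables are set |
| $P_F$, $E_F$ | probability and expectation over the algorithm's choices, with $F$ fixed |
| $b$, $C$ | positive constants independent of $\alpha$ and $n$, which may vary between formulas |

## 1. Setting, earlier results, method

**1.** Fix $k\ge3$. Let $F$ be a list of $m$ independent clauses, each uniform among the $\mathcal N$ clauses with $k$ literals on distinct variables.

An *assignment* is a set $\tau$ of literals on distinct variables, declared true. The other variables are *free*. The residual formula $F|\tau$ is obtained by deleting the satisfied clauses and the false literals. We call $\tau$ *closed* if $F|\tau$ has no clause of length $0$ or $1$.

Unit propagation repeatedly sets the literal of a clause of length $1$. It stays inside every closed extension of its starting point. It therefore ends at the smallest closed extension if one exists, and in a contradiction otherwise.

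The DPLL algorithm [9] builds a tree of closed assignments with root $\varnothing$. At a node $\tau$, a *branching rule* selects a free variable $x$. The children of $\tau$ are the smallest closed extensions of $\tau\cup\{x\}$ and of $\tau\cup\{\bar x\}$, when these exist. Let $Z$ be the number of nodes. For unsatisfiable $F$ this is the number of splits, and it is the running time up to a polynomial factor. For satisfiable $F$ we let the search run to exhaustion. Such formulas are negligible at our densities, even in the mean (see Lemma 3.1 and (7.1)).

Three classical rules are the following [2], [5].

- **UC** selects a uniformly random free variable.
- **GUC** selects a uniformly random variable of a uniformly random shortest clause of $F|\tau$.
- **ORD** selects the free variable of smallest index.

**2.** At low densities there is little backtracking, and the search is described by a single branch [5], [10]. At high densities it takes exponential time, by the theorem of Chvátal and Szemerédi [6]. Beame, Karp, Pitassi and Saks [2] proved that $\log Z$ has order $n\alpha^{-1/(k-2)}$ for ORD. Ben-Sasson and Galesi [3] obtained a lower bound of almost this order for every rule.

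Cocco and Monasson [7], [8] studied an averaged evolution equation for the branches by non-rigorous methods. For GUC and $k=3$ they obtained $Z\approx2^{n\omega(\alpha)}$, where

$$
\omega(\alpha)\sim\frac{3+\sqrt5}{6\log2}\,\log^2\!\Big(\frac{1+\sqrt5}2\Big)\,\frac1\alpha ,\qquad\alpha\to\infty. \tag{1.1}
$$

Their values agree closely with experiments on typical formulas. Monasson [12] later computed the growth rate of the mean $EZ$ by generating functions. The mean bounds the typical size only from above. To our knowledge, the constant in the exponent of the typical size was not known for any of these rules.

We prove (1.1) for the typical size, together with its analogue for every $k$ and for a class of rules that may inspect the neighbourhoods of their candidate variables. The density may grow almost up to $n^{k-2}$. We also prove two results that separate $Z$ from $EZ$. We do not determine the typical exponent at a fixed $\alpha$.

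**3.** The difficulty is that all branches read the same formula. We avoid it by comparing two scales. The relevant assignments set only a small fraction of the variables, so there are $e^{o(n)}$ of them as $\alpha\to\infty$. The local statistics of the residual 2-clauses, however, deviate with probability at most $e^{-bn}$. Hence these statistics are typical at all relevant assignments at once. Once $F$ is fixed, the tree is a branching process whose offspring law is known up to a small error, and exponential martingales give its size.

The results are stated in Section 2. Sections 3 and 4 establish the required properties of $F$. Sections 5 and 6 give the two bounds, and Section 7 combines them and computes the constants. The separation results are proved in Sections 8 and 9.

## 2. Local rules. Malthusian exponent. Main results

**1.** Let $G_\tau$ be the multigraph on the free variables whose edges are the 2-clauses of $F|\tau$. Each end of an edge carries the sign of its literal. Write $|G_\tau|$ for the number of edges.

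The *ball* of radius $\rho$ at $x$ is the signed graph, rooted at $x$, formed by the edges with an end at distance less than $\rho$ from $x$. The vertices at distance less than $\rho$ are its *interior* vertices.

**Definition 2.1.** A rule is *local*, with parameters $d$ and $\rho_0$, if it acts as follows whenever $G_\tau$ has an edge.

- It draws $2d$ free variables independently: $d$ uniformly, and $d$ with probability proportional to their degree in $G_\tau$.
- It selects one of them by a fixed, possibly randomized, function of the isomorphism types of their balls of radius $\rho_0$.

If $G_\tau$ has no edge, the choice may depend on $F$ and $\tau$ in any way. Different nodes use independent randomness.

UC and GUC are local. So is any rule that takes the best of $d$ sampled variables according to a score computed by a look-ahead of bounded depth in $G_\tau$. ORD is not local.

**2.** For $\gamma>0$, replace the $2d$ samples by independent random trees with independent uniform signs. Every vertex has a Poisson$(2\gamma)$ number of children, except that the roots of the last $d$ trees have one extra child. Apply the rule to these trees.

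Let $N^+$ and $N^-$ be the numbers of variables set by unit propagation in the selected tree, the root included, when the root is made true and false respectively. For $\lambda\ge0$ put

$$
M(\lambda,\gamma)=E\sum_\pm e^{-\lambda N^\pm}1\{N^\pm<\infty\},\qquad
\lambda(\gamma)=\min\{\lambda\ge0:M(\lambda,\gamma)\le1\}. \tag{2.1}
$$

Define $M_R$ in the same way as $M$, with the indicator $1\{N^\pm\le R\}$.

**Lemma 2.1.** *The function $\lambda(\gamma)$ is continuous, is at most $\log 2$, is positive for $\gamma\le1$, and vanishes for large $\gamma$. For $\zeta>0$,*

$$
M(\lambda(\gamma)+\zeta,\gamma)\le e^{-\zeta},\qquad\text{and}\qquad M(\lambda(\gamma)-\zeta,\gamma)\ge e^{\zeta}\ \text{ if }\zeta<\lambda(\gamma). \tag{2.2}
$$

*Proof.* The laws of the balls are continuous in $\gamma$ in total variation, so $M_R$ is continuous. Since $0\le M-M_R\le2e^{-\lambda R}$, the function $M$ is continuous for $\lambda>0$. It is right continuous at $\lambda=0$ by monotone convergence.

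From $N^\pm\ge1$ we get $M(\lambda+\zeta,\gamma)\le e^{-\zeta}M(\lambda,\gamma)$. This gives (2.2), the bound $\log2$, and the continuity of $\lambda(\gamma)$.

Propagation from a Poisson root is a Galton–Watson process with Poisson$(\gamma)$ offspring. Thus $M(0,\gamma)=2$ for $\gamma\le1$. In general $M(0,\gamma)$ is at most $4d$ times the extinction probability, which tends to $0$ as $\gamma\to\infty$. ∎

For the lower bound we need one condition.

**I** (single transition). *The set $\{\gamma:\lambda(\gamma)>0\}$ is an interval $(0,\gamma_*)$.*

It holds whenever $M(0,\gamma)$ is nonincreasing in $\gamma$. Put

$$
\Phi(s)=\int_s^\infty\lambda(u^{k-2})\,du,\qquad c=\Phi(0).
$$

**3.** Fix $\varepsilon\in(0,1)$. An assertion holds *for large $\alpha$* if there is $\alpha_0$ such that it holds as $n\to\infty$, uniformly in

$$
\alpha_0\le\alpha\le n^{k-2-\varepsilon}.
$$

In this range $L\to\infty$, and $\theta$ can be made as small as we wish by increasing $\alpha_0$.

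**Theorem 2.1.** *Let a local rule satisfy **I**. For every $\varepsilon\in(0,1)$ and for large $\alpha$,*

$$
P(|\log Z-cL|>\varepsilon L)\to0\qquad\text{and}\qquad|\log EZ-cL|\le\varepsilon L .
$$

**Theorem 2.2.** *UC and GUC satisfy **I**, and*

$$
c=\frac{k-2}{k-1}\,\frac{\big(\log(1/g_0)\big)^{(k-1)/(k-2)}}{(1-g_0)^{1/(k-2)}},\qquad
g_0=\begin{cases}1/2&\text{for UC},\\ (\sqrt5-1)/2&\text{for GUC}.\end{cases}
$$

*Remark.* For $k=3$ we have $L=2n/(3\alpha)$. The constant in front of $n/\alpha$ in $\log_2Z$ is then $\frac23\log2=0.462\ldots$ for UC. For GUC it is the constant $0.2915\ldots$ of (1.1).

**Theorem 2.3.** *One has $EZ_{\rm ORD}=EZ_{\rm UC}$. Nevertheless, there is $\kappa=\kappa(k)>0$ such that, for large $\alpha$,*

$$
P\big(\log Z_{\rm ORD}\le(c_{\rm UC}-\kappa)L\big)\to1 .
$$

**Theorem 2.4.** *For UC and for GUC, every sufficiently large fixed $\alpha$, and $m=\lfloor\alpha n\rfloor$, there is $\kappa=\kappa(k,\alpha)>0$ such that*

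$$
P\big(Z\le e^{-\kappa n}EZ\big)\to1 .
$$

## 3. Uniform estimates for residual formulas

**1.** We may estimate probabilities in the model with a Poisson$(m)$ number of clauses. Returning to exactly $m$ clauses costs a factor at most $3\sqrt m$, which our exponential bounds absorb.

In the Poisson model fix $\tau$ with $|\tau|=T$. The multiplicities in $F|\tau$ of the clauses on free variables are independent Poisson variables. For a clause of length $j$ the mean is $p_j=p\binom T{k-j}$. By the definition of $L$,

$$
p=(1+o(1))\frac{(k-2)!}{2nL^{k-2}},\qquad p_2=(1+o(1))\frac{\gamma_T}{2n}\quad(T\to\infty). \tag{3.1}
$$

If $T=O(L)$, then $p_j=O(n^{-1}L^{2-j})$.

Call $\tau$ *short* if $|\tau|\le\sqrt\theta\,n$. Say that an event has *overwhelming probability* if, for large $\alpha$, its complement has probability at most $e^{-bn}$. Recall that $b$ does not depend on $\alpha$.

There are at most $(2en/T)^T$ assignments of size at most $T$. Hence there are at most $\exp\{n\sqrt\theta\log(2e/\sqrt\theta)\}$ short ones. The union bound gives the following principle.

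**(U)** *A property that fails for each given short $\tau$ with probability at most $e^{-bn}$ holds for all these $\tau$ at once with overwhelming probability.*

For example, $|G_\tau|$ is Poisson with mean $4\binom{n-T}2p_2$. So for fixed $\eta,\zeta>0$, with overwhelming probability,

$$
\big||G_\tau|-\gamma_{|\tau|}n\big|\le\zeta\gamma_{|\tau|}n\qquad\text{for all short }\tau\text{ with }|\tau|\ge\eta L. \tag{3.2}
$$

**Lemma 3.1.** *For large $\alpha$, the expected number of closed assignments that are not short is at most $e^{-bn}$.*

*Proof.* At least $\binom T{k-1}(n-k+1)/k$ possible clauses are reduced to length $0$ or $1$ by a given assignment of size $T$. By (3.1), for $T>\sqrt\theta\,n$ the assignment is closed with probability at most $e^{-bT\gamma_T}$.

Here $\gamma_T\ge\theta^{-1/2}$, and there are at most $(2e/\sqrt\theta)^T$ assignments of size $T$. For small $\theta$ the expected number is therefore at most

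$$
\sum_{T>\sqrt\theta n}e^{-bT\theta^{-1/2}/2}\le ne^{-bn/2}.\qquad∎
$$

**2.** For closed $\tau$, let $N^\pm_\tau$ be the increments of size from $\tau$ to its two children. The increment is $\infty$ for a missing child.

**Lemma 3.2.** *Fix $0<\eta<S$, an integer $R$, and $\zeta>0$. With overwhelming probability, for all closed $\tau$ with $\eta L\le|\tau|\le SL$ and all $\lambda\ge0$,*

$$
\Big|E_F\sum_\pm e^{-\lambda N_\tau^\pm}1\{N_\tau^\pm\le R\}-M_R(\lambda,\gamma_{|\tau|})\Big|\le\zeta .
$$

*Proof.* Use balls of radius $\rho=\max(R,\rho_0)$. Fix any $\tau$ in the stated range of sizes, put $\gamma=\gamma_{|\tau|}$, and let $\delta>0$. For a finite rooted signed tree $t$, let $X_t$ be the number of variables whose ball is $t$. Let $\pi_\gamma(t)$ be the probability of this ball in the Poisson$(2\gamma)$ tree.

The graph $G_\tau$ is a Poisson random multigraph with uniform signs and mean degree $2\gamma(1+O(\theta)+o(1))$. Exploring a ball gives $|EX_t-n\pi_\gamma(t)|\le\delta n$ for large $\alpha$.

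A given vertex is interior to at most $|t|^\rho$ balls of type $t$. Indeed, it is joined to the root by a path of length less than $\rho$ whose vertices all have degree less than $|t|$. So adding or deleting an edge changes $X_t$ by at most $2|t|^\rho$.

Given $|G_\tau|$, the edges are independent, and the bounded differences inequality [11] applies. Also, $E(X_t\mid|G_\tau|)$ is Lipschitz in the Poisson variable $|G_\tau|$, whose mean is $O(n)$. Hence

$$
P\big(|X_t-n\pi_\gamma(t)|>2\delta n\big)\le e^{-bn}.
$$

Call a variable *clean* if no clause of $F|\tau$ of any length $j\ge3$ has $j-1$ of its variables in the interior of its ball. Given $G_\tau$, the number of clauses that violate this for some ball of type $t$ is Poisson. Its mean is at most

$$
\sum_{j\ge3}2^j|t|^{j-1}n^2p_j=O(n/L)=o(n).
$$

Each such clause affects at most $k|t|^\rho$ balls of type $t$. So, except with probability $e^{-bn}$, at most $\delta n$ variables with ball $t$ are not clean.

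The ball in a tree whose root has an extra child has law $\deg(t)\pi_\gamma(t)/(2\gamma)$, where $\deg(t)$ is the root degree. Choose a finite family of trees that carries almost all the mass of this law and of $\pi_\gamma$, uniformly in our range of $\gamma$. Then take $\delta$ small and apply (U) and (3.2). With overwhelming probability, at every $\tau$ in the range, the balls of the $2d$ independent samples can be coupled with those of the $2d$ trees. Outside an event of $P_F$-probability $\zeta/2$, the coupled balls agree and all samples are clean.

Suppose that $\tau$ is closed and the coupling succeeds. If $N^\pm\le R$, all forced variables are interior to the ball. By cleanliness no longer clause is reduced to length $0$ or $1$, so $N^\pm_\tau=N^\pm$. If $N^\pm>R$, more than $R$ variables are forced already within the ball, so $N^\pm_\tau>R$. ∎

**Lemma 3.3.** *There is $S$ such that, with overwhelming probability, every closed $\tau$ with $|\tau|\ge SL$ has at most $1/2$ children in $P_F$-expectation.*

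*Proof.* By Lemma 3.1 we may assume that all closed assignments are short. Put $\delta=1/(100d)$ and $\gamma=\gamma_{|\tau|}$. Regard a 2-clause $u\vee v$ as the two arcs $\bar u\to v$ and $\bar v\to u$. We claim that the following hold for all short $\tau$ with $|\tau|\ge SL$, with overwhelming probability.

(a) Some arc leaves each set $U$ of free literals with $\delta n\le|U|\le2\delta n$.

(b) Each set of at most $\delta n$ variables meets at most $6\delta\gamma n$ edges.

For a given $U$, at least $\delta n^2/2$ possible 2-clauses produce an arc leaving $U$. So (a) fails with probability at most $4^ne^{-\delta\gamma n/5}$. The count in (b) is Poisson with mean at most $3\delta\gamma n$, so (b) fails with probability at most $2^ne^{-\delta\gamma n}$. For large $S$ the claim follows from (U).

Let $B$ be the set of free literals $\ell$ for which $\tau\cup\{\ell\}$ has a closed extension. Every literal reachable from $\ell\in B$ lies in that extension, so there are at most $\sqrt\theta\,n\le\delta n$ of them. If $|B|\ge\delta n$, then adding these reachable sets one at a time produces a set that violates (a). Hence $|B|<\delta n$.

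By (b) and (3.2), each sample is the variable of a literal in $B$ with probability at most $12\delta$. The expected number of children is thus at most $2\cdot2d\cdot12\delta<1/2$. ∎

## 4. The top of the tree

Near the root there are too few 2-clauses for Lemma 3.2. Put

$$
\beta=\frac{\varepsilon}{2(k-2)},\qquad r=\lfloor L\theta^\beta\rfloor,\qquad h=\lfloor\beta r/4\rfloor .
$$

Since $\theta\ge bn^{-1+2\beta}$, both $r$ and $h$ tend to infinity. The first lemma is a form of the matching argument of Ben-Sasson and Galesi [3].

**Lemma 4.1.** *For large $\alpha$, with probability tending to $1$, every DPLL tree of $F$ has a node of size at most $2r$ in each generation $j<h$.*

*Proof.* First we show that every set of $i\le r$ clauses involves at least $(1+\beta/4)i$ variables. In the model with exactly $m$ clauses, and with $v=\lfloor(1+\beta/4)i\rfloor$, this fails for a given $i$ with probability at most

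$$
\binom mi\binom nv\Big(\frac vn\Big)^{ki}\le\Big[C\alpha\Big(\frac in\Big)^{k-2-\beta/4}\Big]^i\le\Big[C\theta^{\beta/2}\Big(\frac ir\Big)^{1/2}\Big]^i .
$$

For small $\theta$ the sum over $i\le r$ is $O(r^{-1/2})$.

Now descend the tree. We maintain an assignment $\sigma$ that contains the current node, and a set $\mathcal C$ of at most $r$ clauses, with two properties.

(a) The clauses of $\mathcal C$ are satisfied by $\sigma$, and all their variables are set by $\sigma$.

(b) Every nonempty set $\mathcal A$ of other clauses with $|\mathcal A|+|\mathcal C|\le r$ involves more than $|\mathcal A|$ variables not set by $\sigma$.

Initially $\sigma$ and $\mathcal C$ are empty. If the branching variable is not set by $\sigma$, set it arbitrarily. Then (b) still holds with "at least" in place of "more than".

Suppose some $\mathcal A$ attains equality. By Hall's theorem its clauses can be matched onto its unset variables. Set these variables so as to satisfy the matched clauses, and add $\mathcal A$ to $\mathcal C$. The weak form of (b) survives, as one sees by applying it to unions with $\mathcal A$. Repeat until (b) is restored.

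After $j$ splits we have $(1+\beta/4)|\mathcal C|\le|\sigma|\le|\mathcal C|+j$. For $j<h$ this gives $|\mathcal C|<r$ and $|\sigma|\le2r$. Then (b) applies to single clauses, so $\sigma$ is closed. Therefore the child that agrees with $\sigma$ exists and is contained in $\sigma$. ∎

**Lemma 4.2.** *Let $0<\eta\le1/(1000d)$. For large $\alpha$, with probability tending to $1$, every closed $\tau$ with $h/2\le|\tau|\le\eta L$ satisfies*

$$
P_F(N_\tau^+\le2,\ N_\tau^-\le2)\ge3/4 .
$$

*Proof.* Fix $\tau$ of such a size and put $\delta=1/(100d)$. Then $\gamma=\gamma_{|\tau|}$ lies between $b\sqrt\theta$ and $\eta$. By Chernoff's bound, each of the following fails with probability at most $e^{-b\gamma n}$.

- We have $\gamma n/2\le|G_\tau|\le2\gamma n$.
- At most $6\delta|G_\tau|$ edges meet another edge. Indeed, when the edges are exposed in turn, each meets an earlier one with conditional probability at most $10\eta\le\delta$. Each such event spoils at most three otherwise isolated edges.
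- At most $2\delta|G_\tau|$ isolated edges have both variables in a common 3-clause of $F|\tau$. Given $G_\tau$, these events are independent and each has probability $O(np_3)=O(1/L)$.

There are at most $\exp\{n\theta\log(2e/\theta)\}$ assignments to consider, and $\sqrt\theta\,n\ge\sqrt n$. So for small $\theta$ the three statements hold for all of them with probability tending to $1$.

A uniform sample then has degree $0$ with probability at least $1-\delta$. A degree-biased sample lies, with probability at least $1-8\delta$, on an isolated edge contained in no 3-clause. If $\tau$ is closed, branching on a variable of either kind sets at most two variables and gives two children. Finally, $1-9d\delta\ge3/4$. ∎

## 5. Upper bound

Let $Z(\tau)$ be the size of the tree started from a closed $\tau$. Condition **I** is not needed in this section.

**Theorem 5.1.** *For every $\varepsilon'>0$, with overwhelming probability, all closed $\tau$ satisfy*

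$$
E_FZ(\tau)\le\exp\{L(\Phi(|\tau|/L)+\varepsilon')\}.
$$

*Proof.* Take $S\ge1$ as in Lemma 3.3 and a small $\zeta>0$. Put

$$
\mu_i=\begin{cases}\log2+\zeta,&i<\zeta L,\\ \lambda(\gamma_i)+\zeta,&i\ge\zeta L,\end{cases}
\qquad V(T)=\exp\Big(\sum_{T\le i<(S+1)L}\mu_i\Big).
$$

The function $V$ is nonincreasing and at least $1$. We claim that at every closed $\tau$, with $T=|\tau|$,

$$
E_F\sum_{\tau'\text{ child of }\tau}V(|\tau'|)\le e^{-\zeta/4}V(T). \tag{5.1}
$$

For $T<\zeta L$ the left side is at most $2V(T+1)=e^{-\zeta}V(T)$. For $T\ge SL$ it is at most $V(T)/2$, by Lemma 3.3.

In the remaining range, fix a large $R$. By uniform continuity, $\mu_i\ge\lambda(\gamma_T)+\zeta/2$ for $T\le i\le T+R$ once $L$ is large. A child with increment greater than $R$ contributes at most $e^{-\zeta R}V(T)$. Apply (2.2) and Lemma 3.2 with accuracy $\zeta'$. The left side of (5.1) is then at most

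$$
\big(e^{-\zeta/2}+\zeta'+2e^{-\zeta R}\big)V(T).
$$

This proves (5.1) when $R$ is large and $\zeta'$ is small.

Summing over generations gives $E_FZ(\tau)\le V(|\tau|)/(1-e^{-\zeta/4})$. It remains to note that

$$
\log V(T)\le L\big(\Phi(T/L)+\zeta(S+2)+o(1)\big)
$$

and to take $\zeta$ small. ∎

## 6. Lower bound

**Theorem 6.1.** *Under **I**, for every $\varepsilon'>0$ and for large $\alpha$, we have $P(\log Z\ge(c-\varepsilon')L)\to1$.*

*Proof.* **1.** Put $s_*=\gamma_*^{1/(k-2)}\ge1$ and take a small $\eta$ as in Lemma 4.2. Let $\lambda_0>0$ be the minimum of $\lambda(s^{k-2})$ on $[\eta,s_*-\eta]$. Take $0<\zeta\le\lambda_0/2$, and put $\mu=\min(1/5,\lambda_0/2)$ and $T_1=\lfloor(s_*-2\eta)L\rfloor$. Define

$$
\mu_i=\begin{cases}\mu,&i<\eta L+2,\\ \lambda(\gamma_i)-\zeta,&\eta L+2\le i\le(s_*-\eta)L,\end{cases}
\qquad U(T)=\exp\Big(-\sum_{i<T}\mu_i\Big).
$$

All the $\mu_i$ are at least $\mu$. Fix a large $R\ge2$ and discard every child whose increment exceeds $R$. We claim that

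$$
E_F\sum_{\tau'\text{ retained child of }\tau}U(|\tau'|)\ge U(|\tau|)\qquad\text{for all closed }\tau\text{ with }h/2\le|\tau|<T_1 . \tag{6.1}
$$

For $|\tau|\le\eta L$, Lemma 4.2 shows that the ratio of the two sides is at least $\frac32e^{-2/5}>1$.

For $T=|\tau|>\eta L$, we have $\mu_i\le\lambda(\gamma_T)-\zeta/2$ when $T\le i\le T+R$. By (2.2) and Lemma 3.2 with accuracy $\zeta'$, the ratio is at least $e^{\zeta/2}-2e^{-R\lambda_0/2}-\zeta'$. This exceeds $1$ for large $R$ and small $\zeta'$.

From now on fix an $F$ that satisfies (6.1) and the conclusions of Lemmas 4.1 and 4.2.

**2.** Start from a node of size $T_0\in[h/2,\eta L]$. At each node, delete all retained children with an independent probability chosen to turn (6.1) into an equality. Stop a line of descent when its size is at least $T_1$.

Give a node the weight $u(\tau)=U(|\tau|)/U(T_0)$. Let $W_j$ be the total weight of generation $j$ and of the nodes stopped earlier. This is an additive martingale, as in the theory of branching random walks [4], and $W_0=1$.

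In generation $j$ each weight is at most $e^{-\mu j}$, and the expected total weight is at most $1$. Different nodes reproduce independently, and the children of $\tau$ have total weight at most $2u(\tau)$. Hence

$$
E_F(W_{j+1}-W_j)^2\le4E_F\sum_{\tau\text{ in generation }j}u(\tau)^2\le4e^{-\mu j}.
$$

The final value $W$ therefore has mean $1$ and bounded second moment. By the Paley–Zygmund inequality, $P_F(W\ge1/2)\ge p_0$ for some $p_0>0$ depending only on $\mu$.

If $W\ge1/2$, the number of stopped nodes is at least

$$
\frac12\exp\Big(\sum_{T_0\le i<T_1}\mu_i\Big)\ge\exp\{L(c-3\eta-\zeta s_*-o(1))\}.
$$

For small $\eta$ and $\zeta$ this exceeds $e^{(c-\varepsilon')L}$.

**3.** It remains to find many starting nodes. Fix an integer $q$. For large $\alpha$ we have $2r+2q\le\eta L$. Reveal the tree generation by generation, and consider the generations $\lceil h/2\rceil,\lceil h/2\rceil+q,\dots$ below $h$.

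By Lemma 4.1, each of them contains a node of size between $h/2$ and $2r$. By Lemma 4.2, with conditional probability at least $(3/4)^{2^q}$, this node has $2^q$ descendants $q$ generations later, all of size at most $\eta L$.

The number of these trials tends to infinity, so one succeeds with probability tending to $1$. At the first success, the $2^q$ subtrees are independent and unexplored. Thus

$$
P_F\big(\log Z<(c-\varepsilon')L\big)\le(1-p_0)^{2^q}+o(1).
$$

Let $q\to\infty$. ∎

## 7. Proof of Theorem 2.1. Explicit constants

*Proof of Theorem 2.1.* The statement about probabilities follows from Theorem 5.1 at $\tau=\varnothing$, Markov's inequality, and Theorem 6.1. The latter also gives the lower bound for $EZ$.

For the upper bound, note that distinct nodes are distinct closed assignments, and that fewer than $2^{\sqrt\theta n+1}$ nodes are short. Let $\mathcal B$ be any event of probability at most $e^{-bn}$. By Lemma 3.1, for large $\alpha$,

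$$
E[Z;\mathcal B]\le\big(2^{\sqrt\theta n+1}+1\big)e^{-bn}\to0 . \tag{7.1}
$$

Apply this to the exceptional event in Theorem 5.1. ∎

*Proof of Theorem 2.2.* Let $N$ be the total progeny of a Poisson$(\gamma)$ Galton–Watson process. Then $g=E[e^{-\lambda N};N<\infty]$ is the smallest fixed point in $[0,1]$ of the convex function $x\mapsto e^{-\lambda+\gamma(x-1)}$.

For UC we have $M=2g$. For GUC, one value of the root satisfies the extra edge, and the other starts an independent propagation through it. So $M=g+g^2$.

In both cases $M\le1$ is equivalent to $g\le g_0$. By convexity, this is equivalent to $e^{-\lambda+\gamma(g_0-1)}\le g_0$. Therefore

$$
\lambda(\gamma)=\big(\log(1/g_0)-(1-g_0)\gamma\big)^+ . \tag{7.2}
$$

Condition **I** holds, and integration gives $c$. ∎

*Remark.* Consider the rule that selects the variable of largest degree among $d$ uniform samples. For it, $M=2e^{-\lambda}E[((1+g)/2)^K]$, where $K$ is the maximum of $d$ independent Poisson$(2\gamma)$ variables. At $\lambda=0$ this is nonincreasing in $\gamma$, so Theorem 2.1 applies to this rule too.

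## 8. A fixed order of the variables

*Proof of Theorem 2.3.* In this section $\Phi$ and $c$ refer to UC.

**1.** Fix $F$ and a closed $\tau$, and run ORD from $\tau$ with a uniformly random order of the free variables. Along a prescribed sequence of truth values, each new branching variable is uniform among the free ones, given the past. The expected number of nodes is a sum over such sequences. It therefore equals $E_FZ_{\rm UC}(\tau)$.

The law of $F$ is invariant under permutations of the variables. Hence $EZ_{\rm ORD}=EZ_{\rm UC}$.

**2.** Take a small $u>0$, and put $j=\lfloor uL\rfloor$ and $v=u^{k-1}/(k-1)$. Keep $x_1,\dots,x_j$ first, and order the other variables at random. This does not change the law of $Z_{\rm ORD}$.

For an assignment $\sigma$ of $x_1,\dots,x_j$, let $\tau_\sigma$ be its smallest closed extension, if there is one. Fewer than $2^j$ nodes leave one of these variables free. Every other node lies in the tree started from some $\tau_\sigma$. By step 1 and Theorem 5.1, with overwhelming probability,

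$$
E_FZ_{\rm ORD}\le2^j+e^{\varepsilon'L}\sum_\sigma e^{L\Phi(|\tau_\sigma|/L)}. \tag{8.1}
$$

**3.** Consider the clauses with exactly $k-1$ variables among $x_1,\dots,x_j$. By (3.1), their number is binomial with mean $2^{k-1}vL(1+O(\theta)+o(1))$. Their remaining variables are independent and uniform, and only a fraction $O(\theta)+o(1)$ of these are repeated, with probability tending to $1$.

So for large $\alpha$, with probability tending to $1$, we can choose

$$
y=\lfloor(1-u)2^{k-1}vL\rfloor
$$

such clauses with distinct remaining variables. We make this choice without looking at the signs.

Let $Y_\sigma$ count the chosen clauses in which $\sigma$ falsifies all $k-1$ literals. Given the unsigned formula, $Y_\sigma$ is binomial with parameters $y$ and $2^{1-k}$. Moreover $|\tau_\sigma|\ge j+Y_\sigma$.

For small $u$ we have $j+y\le2uL$, and (7.2) gives $-\Phi'\ge\log2-u$ on $[0,2u]$. The sum in (8.1) is thus at most

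$$
\sum_\sigma\exp\{L\Phi(j/L)-(\log2-u)Y_\sigma\},
$$

now taken over all $2^j$ assignments. Since $u\log2+\Phi(u)=c+v/2$, the expectation of this sum over the signs is $\exp\{L(c+vH(u)+o(1))\}$, where

$$
H(u)=\frac12+(1-u)2^{k-1}\log\Big(1-2^{1-k}\big(1-\tfrac12e^u\big)\Big).
$$

We have $H(0)=\frac12+2^{k-1}\log(1-2^{-k})<0$. Fix $u$ with $H(u)<0$ and $u\log2<c$, and take $\varepsilon'<v|H(u)|/2$. Markov's inequality, applied to the signs and then to the order, completes the proof. ∎

## 9. Typical and mean size at a fixed density

Fluctuations of the literal degrees are known to inflate the mean number of solutions of a random formula (see, for example, [1]). We exploit the same effect by a switching argument. It turns a typical formula into many untypical ones that carry the same branch.

**1.** Put

$$
a=\log\frac1{g_0},\qquad A=\frac{k-2}{k-1},\qquad s_*=\Big(\frac a{1-g_0}\Big)^{1/(k-2)}>1,\qquad\Delta=\frac{A(s_*-1)}2 .
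$$

Then $c=a(A+2\Delta)$. The minimum of $s^{k-1}/(k-1)-s$ over $s\ge0$ is $-A$. So we can fix $\eta\in(0,1/2)$ such that

$$
(1-\eta)\frac{s^{k-1}}{k-1}-(1+2\eta)s+A+\Delta-5\eta\ge\frac\Delta2\qquad\text{for all }s\ge0. \tag{9.1}
$$

Next fix a large $\alpha$, and then a small $\xi>0$ depending on $\alpha$. Finally fix $\delta\in(0,\xi)$ and put $J=\lfloor\delta n\rfloor$. We take $\delta$ so small that, with probability tending to $1$,

$$
\text{no set of }J\text{ variables meets more than }\xi m\text{ clauses.} \tag{9.2}
$$

This is possible because the failure probability is at most $\binom nJ(ek\delta/\xi)^{\xi m}$.

The *degree* of a literal is the number of clauses containing it. Put $\Lambda=k\alpha/2$.

**Lemma 9.1.** *There are an integer $Q$ and $\nu\in(0,1)$ for which the following holds with probability tending to $1$. Take any set of $J$ literals, and let $n_q$ be the number of its members of degree $q$. Then for some $q<Q$,*

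$$
n_q\ge\nu n,\qquad(q+1)n_{q+1}\le(1+\xi)\Lambda n_q . \tag{9.3}
$$

*Proof.* At most $J/2$ literals have degree at least $Q_0=\lceil4k\alpha/\delta\rceil$. So $n_q\ge J/(2Q_0)$ for some $q<Q_0$. Hence the numbers

$$
z_q=n_q\,q!\,((1+\xi)\Lambda)^{-q}
$$

satisfy $\max_{q<Q_0}z_q\ge\nu_0n$ for a constant $\nu_0>0$.

For fixed $Q$, the total number of literals of degree $Q$ has mean at most $2n\Lambda^Q/Q!$. By bounded differences it is at most $3n\Lambda^Q/Q!$ with probability tending to $1$. Then $z_Q\le3n(1+\xi)^{-Q}<\nu_0n$, provided $Q>Q_0$ is large enough.

Any $q$ that maximizes $z_q$ over $0\le q\le Q$ is therefore less than $Q$ and satisfies (9.3). ∎

Call $F$ *regular* if all its closed assignments are short and it satisfies (3.2) with $\zeta=1/2$, (9.2), and the conclusion of Lemma 9.1. The probability that $F$ is regular tends to $1$.

**2.** A *branch* $\mathfrak b$ consists of a path $\varnothing=\tau_0\subset\dots\subset\tau_D=\tau$ and its decision literals. For GUC it also records the positions in $F$ of the selected clauses. Write $T=|\tau|$.

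Let $w(F,\mathfrak b)$ be the $P_F$-probability that $\mathfrak b$ occurs, so that $E_FZ=\sum_{\mathfrak b}w(F,\mathfrak b)$. For a possible branch,

$$
w=\prod_{i<D}\frac1{n-|\tau_i|}\quad\text{(UC)},\qquad w=\prod_{i<D}\frac1{k_iC_i}\quad\text{(GUC)}.
$$

Here $k_i$ and $C_i$ are the length and the number of the shortest clauses of $F|\tau_i$.

Give every UC decision cost $1$. Give a GUC decision cost $1$ if it satisfies the selected clause, and cost $2$ otherwise. There are at most $g_0^{-i}$ decision sequences of total cost $i$. Call a branch *costly* if its cost exceeds $(A+\Delta)L$. By Theorem 2.1, the number of other branches in any tree is at most

$$
3e^{(c-a\Delta)L}\le3e^{-a\Delta L/2}EZ . \tag{9.4}
$$

Let $F$ be regular and let $\mathfrak b$ be costly, so that $T\ge L/4$. *Mark* the selected clauses, and mark one forcing clause for each propagated literal. When a selected clause becomes a unit clause immediately after the decision, use it first in the propagation.

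Let $D'=D$ for GUC and $D'=0$ for UC. Let $D_2$ be the number of decisions of cost $2$ made on 2-clauses, and put $f=T-D-D_2$. At most $D'+f\le T$ clauses are marked. By regularity, GUC selects a 2-clause whenever $|\tau_i|\ge\eta L$. Hence

$$
f\le T-(A+\Delta)L+2\eta L . \tag{9.5}
$$

Define $\Gamma$ so that $\Gamma/m$ is the fraction of all possible clauses that $\tau$ reduces to length $0$ or $1$. By (3.1), since $\tau$ is short,

$$
\Gamma\ge2p(n-T)\binom T{k-1}\ge(1-\eta)L\,\frac{(T/L)^{k-1}}{k-1}. \tag{9.6}
$$

**3.** List the literals of $\tau$ by the stage at which they are set, breaking ties by index. Let $\ell_1,\dots,\ell_J$ be the first $J$ of them, and let $X$ be their set of variables. Choose $q$ as in (9.3), and put $j=\lfloor\xi\nu n/Q\rfloor$.

Call a clause *removable* if it is unmarked and avoids $X$. The number $m_1$ of removable clauses satisfies $m_1\ge m-D'-f-\xi m$.

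A *switching* chooses $j$ of the $n_q$ literals $\ell_i$ of degree $q$ and assigns to them distinct removable clauses. It then replaces each of these clauses by a new one, made of the corresponding $\ell_i$ and $k-1$ literals on variables outside $X$. Put $K=2^{k-1}\binom{n-J}{k-1}$. The number of switchings is at least

$$
\binom{n_q}j(m_1-j)^jK^j. \tag{9.7}
$$

The branch $\mathfrak b$ is still possible for the resulting formula $F'$. Indeed, under each $\tau_i$ a new clause is either satisfied or of full length, so $\tau_i$ remains closed. The marked clauses are untouched, so the propagations and selections remain valid.

We claim that, on average over the switchings,

$$
\log\frac{w(F',\mathfrak b)}{w(F,\mathfrak b)}\ge\frac jm\,(D'-\eta T-3\eta L). \tag{9.8}
$$

For UC the left side is zero. For GUC it is at least $\sum_i(C_i-C_i')/C_i$, where $C'_i$ is the count in $F'$.

New clauses contribute to $C_i'$ only if $k_i=k$ and $|\tau_i|<J$. In that case $C_i\ge m/2$, by (9.2). Their total contribution to the sum is therefore at least $-2jJ/m$.

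Each removable clause is removed with probability at least $j/m$. If $|\tau_i|\ge\eta L$, then $C_i\ge\eta^{k-2}n/2$, while at most $T+\xi m$ clauses are not removable. For large $\alpha$ and small $\xi$, a fraction at least $1-\eta$ of the shortest clauses is thus removable. There are at least $D-\eta L-1$ such indices $i$. As $2J+1\le2\eta L$, this proves (9.8).

**4.** We now count the reverse operations. Divide the pairs $(F,\mathfrak b)$, with $F$ regular and $\mathfrak b$ costly, into $O(n)$ classes according to $(q,n_{q+1})$. Fix a class.

To recover $F$ and the switching from $(F',\mathfrak b)$, choose $j$ of the $n_{q+1}+j$ literals $\ell_i$ that now have degree $q+1$. For each, choose one of its $q+1$ clauses, and then the old clause at that position. The old clause is not reduced to length $0$ or $1$ by $\tau$. So there are at most

$$
B(\mathfrak b)=\binom{n_{q+1}+j}j(q+1)^j\mathcal N^je^{-j\Gamma/m}
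$$

possibilities.

By (9.3) and the choices of $j$ and $J$,

$$
\frac{n_q-j}{(q+1)(n_{q+1}+j)}\cdot\frac{mK}{\mathcal N}\ge1-O(\xi),\qquad
\log\frac{m_1-j}m\ge-(1+\eta)\frac{D'+f}m-O(\xi).
$$

The implied constants depend only on $k$. Combine these bounds with (9.7), (9.8) and Jensen's inequality, and then use (9.5), (9.6) and (9.1). This gives

$$
\frac1j\log\frac{\sum_{\text{switchings}}w(F',\mathfrak b)}{B(\mathfrak b)\,w(F,\mathfrak b)}
\ge\frac{\Gamma-f-2\eta T-3\eta L}m-O(\xi)\ge\frac{\Delta L}{2m}-O(\xi).
$$

At fixed $\alpha$, the ratio $L/m$ tends to a positive constant. For small $\xi$ the right side is therefore bounded below by a positive constant. Since $j$ is linear in $n$, there is $\kappa_1>0$ such that

$$
w(F,\mathfrak b)\le e^{-\kappa_1n}\sum_{\text{switchings}}\frac{w(F',\mathfrak b)}{B(\mathfrak b)} . \tag{9.9}
$$

*Proof of Theorem 2.4.* Sum (9.9) over a class. Each pair $(F',\mathfrak b)$ appears at most $B(\mathfrak b)$ times, and all formulas are equally likely. Summing over the classes, we obtain

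$$
E[\text{number of costly branches};\ F\text{ regular}]\le O(n)\,e^{-\kappa_1n}EZ .
$$

By Markov's inequality, the number of costly branches is at most $e^{-\kappa_1n/2}EZ$ with probability tending to $1$. The remaining branches are bounded by (9.4), where $L$ is linear in $n$. ∎
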